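\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{\mathfrak{C}}

\begin{document}
\pagestyle{plain}
\title{Commutators, conjugacy classes, and words in Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20F12. Secondary: 20E45, 20F65, 37E10}
\keywords{Thompson, commutator width, conjugacy, Mather invariant, word maps}

\begin{abstract}
We determine the commutators in Thompson's groups. Every element of $[F,F]$ and of $V$ is a commutator, and an element of $T$ is a commutator if and only if it does not have order two. More strongly, $[F,F]$ is the product of any non-trivial conjugacy class with its inverse, and every word that is not a proper power is surjective on $V$.
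\end{abstract}

\maketitle

\section{Introduction}

Our aim is to settle Ore's problem for Thompson's groups, that is, to decide which of their elements are commutators. We do so by means of the dynamical description of conjugacy given by Brin and Squier \cite{BrSq01} and Gill and Short \cite{GiSh}.

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many \emph{nodes} (breaks of slope) are dyadic rationals. The groups $T$ and $V$ are its analogues on the circle and the Cantor set; see \cite{CFP}. The derived subgroup $F'$ consists of the elements of $F$ that are trivial near $0$ and $1$, and each of $F'$, $T$ and $V$ is simple. We compose maps from right to left and write $[a,b]=aba^{-1}b^{-1}$. The \emph{commutator width} of a perfect group is the least $n$ such that each element is a product of $n$ commutators.

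Ore's conjecture, proved in \cite{LOST}, says that every non-abelian finite simple group has commutator width one. We show that two of Thompson's three simple groups share this property, and that the third fails to have it because of a single conjugacy class.

\begin{theorem}\label{T: main}
Every element of $F'$ is a commutator in $F'$, and every element of $V$ is a commutator in $V$. An element of $T$ is a commutator in $T$ if and only if it does not have order $2$. The commutator widths of $F'$, $T$ and $V$ are $1$, $2$ and $1$, respectively.
\end{theorem}

Upper bounds for these widths have long been available. An argument of Dennis and Vaserstein \cite{DeVa}, adapted by Brin, shows that each element of $F'$ is a product of two commutators \cite[Proposition 8.1]{AlMu}. Gal and Gismatullin \cite[Theorems 1.1 and 1.2]{GaGi} proved that each element of $F'$ is a product of six conjugates of $h^{\pm1}$, for any non-trivial $h\in F'$, and that each element of $V$ is a product of three commutators. Guelman and Liousse \cite{GuLi} have results of the same type for $T$. For groups in which infinitely many maps can be patched together, Anderson \cite{An} and Droste and Shortt \cite{DrSh} obtained sharper results, and every word that is not a proper power is surjective on an infinite symmetric group \cite{Ly,My}. Such patching is impossible in Thompson's groups and, as far as we know, none of the three widths had been determined.

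We deduce Theorem~\ref{T: main} from three stronger statements. Call an element of $T$ \emph{polar} if it has exactly two fixed points, both dyadic, one attracting and one repelling. A word $w$ in a free group is \emph{surjective} on a group $G$ if each element of $G$ is the image of $w$ under some homomorphism. The trivial word counts as a proper power.

\begin{proposition}\label{P: F}
If $C$ is a non-trivial conjugacy class of $F$ or of $F'$, then $CC^{-1}=F'$.
\end{proposition}

\begin{proposition}\label{P: T}
If $C_1$ and $C_2$ are conjugacy classes of polar elements of $T$, then $C_1C_2^{-1}$ contains every $g\in T$ with $g^2\neq1$. No element of order $2$ is a commutator in $T$.
\end{proposition}

\begin{proposition}\label{P: V}
A word is surjective on $V$ if and only if it is not a proper power.
\end{proposition}

Theorem~\ref{T: main} follows because the elements of $CC^{-1}$ are commutators, because $[x,y]$ is not a proper power, and because an involution of $T$, being conjugate to the half-turn, is the square of an element of order $4$. Proposition~\ref{P: F} also lowers the constant six of Gal and Gismatullin to two, which is optimal.

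The idea we take from \cite{GiSh} is that a conjugator can be grown from one end of a bump by iteration, that it remains dyadic as it grows, and that it closes up at the other end when an invariant of the bump has the right value. Gill and Short use this to test whether two given elements are conjugate. We use it to solve equations: we vary $f$ within its conjugacy class in such a way that the invariant of $gf$ takes any value we please.

In \S\ref{S: def} we define the invariant $\mu$, and in \S\ref{S: calc} we calculate how it changes under perturbation. Propositions~\ref{P: F}, \ref{P: T} and \ref{P: V} are proved in \S\ref{S: F}, \S\ref{S: T} and \S\ref{S: V}; in the last of these a first return map takes the place of $\mu$. In \S\ref{S: words} we give some consequences for words in $F'$.

\section{The definition of $\mu$}\label{S: def}

\subsection{Dyadic maps}
A \emph{dyadic map} is an orientation-preserving homeomorphism, between intervals or between circles $\R/n\Z$, which on each compact interval is made of finitely many pieces $t\mapsto 2^jt+d$, where $j\in\Z$, and $d$ and the nodes lie in $\Z[\frac12]$. Let $T(n)$ be the group of dyadic maps of $\R/n\Z$. Thus $T(1)=T$, and $T(2)$ is conjugate to $T$ by doubling.

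A \emph{dyadic interval} or \emph{arc} is a compact one with dyadic end-points. There is a dyadic map between any two dyadic intervals \cite[Lemma 4.2]{CFP}. Hence dyadic maps given on finitely many disjoint dyadic intervals can be extended across the gaps, provided that their images are disjoint and in the correct order. It also follows that $T$ is uniformly dense among orientation-preserving homeomorphisms of the circle.

\begin{lemma}\label{L: above}
Let $[a,b]$ and $[a',b']$ be dyadic intervals, and let $\phi:[a,b]\to\R$ be continuous and increasing, with $\phi(a)<a'$ and $\phi(b)<b'$. Then there is a dyadic map $f:[a,b]\to[a',b']$ with $f>\phi$ throughout $[a,b]$.
\end{lemma}
\begin{proof}
Choose dyadic points $x\in(a,b)$ and $y\in(a',b')$ with $\phi(x)<a'$ and $y>\phi(b)$. Any dyadic map with $f(x)=y$ will do.
\end{proof}

\subsection{The quantity $\mu$}
A \emph{bump} on a bounded open interval $D$ is a dyadic map $u:D\to D$ with finitely many nodes and no fixed points. It is \emph{positive} if $u(x)>x$, and \emph{negative} otherwise. Its orbits run from one end-point of $D$, the \emph{source}, to the other, the \emph{sink}. These end-points need not be dyadic. An element of $F$, or a polar element of $T$, restricts to a bump on each component of the complement of its fixed set. These components are its \emph{bump domains}.

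Let $S^-$ and $S^+$ be the sets of germs of $u$-orbits at the source and at the sink. Define a bijection $M_u:S^-\to S^+$ by sending the germ of each orbit at the source to the germ of the same orbit at the sink. This is the Mather invariant of $u$. It was adapted to $F$ by Belk and Matucci \cite{BeMa}, and it is related to the invariant of Brin and Squier in \cite{Ma}.

Two bumps $u$ and $v$ on $D$ \emph{have the same ends} if they agree near both end-points. In that case they determine the same sets $S^\pm$, and we define
\[
\mu(v,u)=M_vM_u^{-1}:S^+\to S^+.
\]
On a compact subset of $D$, the map $v^ju^{-j}$ is independent of $j$ once $j$ is large. The limit $H$ is a dyadic map of $D$, it is the identity near the source, and $Hu=vH$. The $u$-orbit of $x$ and the $v$-orbit of $H(x)$ have the same germ at the source. Hence, for $x$ near the sink, $\mu(v,u)$ takes the germ of the $u$-orbit of $x$ to that of the $u$-orbit of $H(x)$.

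The next lemma is a form of the known conjugacy criterion; compare \cite[\S4]{GiSh} and \cite{BeMa}.

\begin{lemma}\label{L: conj}
If $u$ and $v$ have the same ends and $M_u=M_v$, then $v=HuH^{-1}$ for a dyadic map $H$ of $D$ which is the identity near the source and a power of $u$ near the sink.
\end{lemma}
\begin{proof}
Since $\mu(v,u)$ is the identity, for $x$ near the sink we have $H(x)=u^{m(x)}(x)$ with $m(x)\in\Z$. By continuity $m(x)$ is constant.
\end{proof}

Let $n$ be a positive integer. A \emph{chart of period $n$} for $u$ is a dyadic map $\theta:\R\to D$ with $u\theta(t)=\theta(t\pm n)$, where the sign is that of the bump. Any dyadic map from $[0,n]$ onto an interval with end-points $x$ and $u(x)$ extends uniquely to a chart. A chart identifies $S^+$ with $\R/n\Z$, and then $\mu(v,u)$ is induced by $\theta^{-1}H\theta$ near one end of $\R$. Once a chart for $u$ is chosen, we therefore regard $\mu(v,u)$ as an element of $T(n)$.

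\section{Calculating $\mu$}\label{S: calc}

A dyadic map $c$ of $\R$ supported in a dyadic interval $[s,s+n]$ induces an element $\bar c$ of $T(n)$, by identifying the end-points of that interval.

\begin{lemma}\label{L: insert}
Let $\theta$ be a chart of period $n$ for a bump $u$. Let $c_1,\dots,c_r$ be dyadic maps of $\R$ supported in dyadic intervals $[s_i,s_i+n]$, where $s_i+n\leq s_{i+1}$. Then $v=u\,\theta c_1\cdots c_r\theta^{-1}$ is a bump with the same ends as $u$, and
\[
\mu(v,u)=\begin{cases}\bar c_r\cdots\bar c_1,& u\text{ positive};\\ \bar c_1\cdots\bar c_r,& u\text{ negative}.\end{cases}
\]
\end{lemma}
\begin{proof}
Suppose that $u$ is positive, and put $c=c_1\cdots c_r$. In the chart, $v(t)=c(t)+n$. Since $|c(t)-t|<n$, the map $v$ has no fixed points. Since $v(s_i)=s_i+n$, each $v$-orbit visits each interval $[s_i,s_i+n)$ exactly once, in order of increasing $i$. On leaving that interval its class modulo $n$ changes by $\bar c_i$, and at every other step the class is unchanged. If $u$ is negative then the intervals are visited in the opposite order.
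\end{proof}

We shall have to reserve room for the maps $c_i$ before we know which value of $\mu$ is wanted. For this reason it is essential that the integer $N$ in the next lemma is an absolute constant. Write $\sigma$ for the map $t\mapsto t+1$, both on $\R$ and on $\R/2\Z$.

\begin{lemma}\label{L: factor}
Let $N=4800$.
\begin{enumerate}
\item[(a)] Each element of $T(1)$ is a product of $N$ elements, each supported in a dyadic arc of length $\frac14$.
\item[(b)] Each element of $T(2)$ is a product of $N$ commutators $[d,\sigma]$, where each $d\in T(2)$ is supported in a dyadic arc of length $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $T$ has a lift $f:\R\to\R$ with $|f(t)-t|<2$ for all $t$. For $j=0,\dots,100$ choose a lift $f_j$ of an element of $T$ that is uniformly within $\frac1{100}$ of
\[
t\mapsto \left(1-\tfrac j{100}\right)t+\tfrac j{100}f(t),
\]
with $f_0$ the identity and $f_{100}=f$. Then $|f_j-f_{j-1}|<\frac18$. So our element is a product of $100$ elements $e\in T$, induced by the maps $f_jf_{j-1}^{-1}$, that move each point by less than $\frac18$.

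Given such an $e$, choose $r_i\in T$, for $i=0,1,2,3$, supported in $[\frac i4-\frac18,\frac i4+\frac18]$ and with $r_i(\frac i4)=e(\frac i4)$. Then $(r_0r_1r_2r_3)^{-1}e$ fixes the four points $\frac i4$, so it is a product of four elements supported in the arcs between them. This proves (a), with $800$ factors; the remaining factors may be taken to be trivial.

By doubling, an element of $T(2)$ is a product of $800$ elements, each with compact support in the interior of some dyadic arc $A$ of length $1$. The elements supported in $A$ form a copy of $F$, and each element of $F'$ is a product of two commutators \cite[Proposition 8.1]{AlMu}. We thus obtain $1600$ factors $[a,b]$, with $a$ and $b$ supported in a common arc $A$. The interiors of $A$ and $\sigma(A)$ are disjoint, so
\begin{equation}\label{E: three}
[a,\sigma]\,[b,\sigma]\,[(ba)^{-1},\sigma]=ab(ba)^{-1}\cdot\sigma(a^{-1}b^{-1}ba)\sigma^{-1}=[a,b].
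\end{equation}
This proves (b).
\end{proof}

Equation \eqref{E: three} is a variant of the displacement identities used in \cite{An,DeVa,GaGi}. From now on $N=4800$.

\begin{lemma}\label{L: sink}
Let $u$ and $v$ be bumps on $D$ with the same ends. There is a dyadic map $c$ of $D$, with compact support in any prescribed neighbourhood of the sink, such that $uc$ is a bump and $M_{uc}=M_v$.
\end{lemma}
\begin{proof}
Take a chart of period $1$ for $u$ and factorise $\mu(v,u)$ by Lemma~\ref{L: factor}(a). Lift the factors to maps supported in disjoint unit intervals, far out towards the sink and in the order required by Lemma~\ref{L: insert}. That lemma gives $\mu(uc,u)=\mu(v,u)$.
\end{proof}

Finally, suppose that $f$, $g$ and $k$ lie in a group with conjugacy classes $C_1$ and $C_2$, and put $u=gf$. Then $u[k,g]=g(f\cdot kgk^{-1})g^{-1}$. The set $C_2^{-1}C_1=C_1C_2^{-1}$ is invariant under conjugation, so
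\begin{equation}\label{E: key}
f\in C_2\ \text{ and }\ u[k,g]\in C_1\quad\Longrightarrow\quad g\in C_1C_2^{-1}.
\end{equation}

\section{Proof of Proposition~\ref{P: F}}\label{S: F}

Let $C$ be the conjugacy class of $h\neq1$ in $G$, where $G$ is $F$ or $F'$. Clearly $1\in CC^{-1}\subseteq F'$. Let $g$ be a non-trivial element of $F'$. The set $CC^{-1}=C^{-1}C$ is closed under inversion and under conjugation by $F'$. We may therefore assume that $h$ has a positive bump domain $D=(p,q)$, that $g$ has a positive bump domain $E$, and that $g$ is supported in an interval $[p_1,q_1]\subset D$. All Mather invariants in this section are taken on $D$.

\begin{lemma}\label{L: inC}
Suppose that $v\in F$ agrees with $h$ outside a compact subset of $D$, and that $v$ restricts to a bump on $D$ with $M_v=M_h$. Then $v\in C$.
\end{lemma}
\begin{proof}
Lemma~\ref{L: conj} gives a conjugator $H$ on $D$ which is the identity near $p$ and equals some $h^m$ near $q$. Extend $H$ by the identity on $[0,p]$ and by $h^m$ on $[q,1]$. The extension agrees with an element of $F$ on a neighbourhood of $p$ in $[0,1]$, and likewise at $q$. It therefore lies in $F$, even when these points are not dyadic, and it lies in $F'$ if $h$ does. It conjugates $h$ to $v$.
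\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: F}]
Let $\theta:\R\to E$ be a chart of period $1$ for $g$, and let $[a,b]=\theta([0,4N])$. We first find an element of $C$ that agrees with $g$ on $[a,b]$.

Put $\phi(x)=\max\{x,g^{-1}(x)\}$. Choose dyadic points $p_0,q_0\in D$ with $h(p_0)<p_1$ and $q_0>q_1$. Then $\phi$ fixes $p_0$, $a$, $b$ and $q_0$, and
\[
p_0<h(p_0)<a<g(a),\qquad b<g(b)<q_0<h(q_0).
\]
By Lemma~\ref{L: above}, applied on $[p_0,a]$ and on $[b,q_0]$, there is an element $f_0$ of $F$ that equals $h$ outside $(p_0,q_0)$, equals $g$ on $[a,b]$, and satisfies $f_0>\phi$ on $D$. By Lemma~\ref{L: sink} we can alter $f_0$ on a compact subset of $(q_0,q)$ to obtain an element $f$ which is a bump on $D$ with $M_f=M_h$. Then $f\in C$, by Lemma~\ref{L: inC}. We still have $f>\phi$ on $D$, because $\phi$ is the identity on $(q_0,q)$.

Let $u=gf$. As $f>g^{-1}$ on $D$, the map $u$ is a positive bump on $D$, with the same ends as $h$. Moreover $u=g^2$ on $[a,b]$. Hence the restriction of $\theta$ to $[0,2]$ extends to a chart of period $2$ for $u$, and this chart agrees with $\theta$ on $[0,4N]$. Using this chart and Lemma~\ref{L: factor}(b), write
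\[
\mu(h,u)=[d_N,\sigma]\cdots[d_1,\sigma].
\]
Lift $d_i$ to a dyadic map $e_i$ of $\R$ supported in a dyadic interval $[s_i,s_i+1]$, where $4i-4\leq s_i<4i-2$. Then $c_i=[e_i,\sigma]$ is supported in $[s_i,s_i+2]\subset[4i-4,4i]$, and $\bar c_i=[d_i,\sigma]$.

Let $k\in F'$ equal $\theta e_1\cdots e_N\theta^{-1}$ on $E$ and the identity elsewhere. Since $g\theta=\theta\sigma$, the commutator $[k,g]$ equals $\theta c_1\cdots c_N\theta^{-1}$ on $E$ and is trivial elsewhere. By Lemma~\ref{L: insert}, $u[k,g]$ is a bump on $D$ and $\mu(u[k,g],u)=\mu(h,u)$. Thus $u[k,g]\in C$ by Lemma~\ref{L: inC}, and \eqref{E: key} gives $g\in CC^{-1}$.
\end{proof}

\section{Proof of Proposition~\ref{P: T}}\label{S: T}

\subsection{Elements with $g^2\neq1$}
Suppose that two polar elements have the same left and right slopes at their attracting points, and likewise at their repelling points. After conjugating one of them in $T$, they have the same attracting point and the same repelling point, and hence the same ends on both bump domains. If their Mather invariants also agree on both domains then they are conjugate in $T$: the two conjugators from Lemma~\ref{L: conj} fit together, because the fixed points are dyadic.

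A \emph{contraction} of a dyadic arc $A$ is a dyadic map from $A$ onto a dyadic arc in the interior of $A$, with exactly one fixed point, that point being dyadic. We can prescribe the image of a contraction, and we can prescribe its two slopes at the fixed point to be any powers of $2$ less than $1$. To see this, define the map near a dyadic point inside the intended image, and use Lemma~\ref{L: above} to extend the map to the left and its inverse to the right.

Now fix $v_1\in C_1$, $v_2\in C_2$, and $g\in T$ with $g^2\neq1$. Choose a dyadic arc $X$ disjoint from $g(X)$ and $g^2(X)$, and put
\[
W=g^{-1}(X),\qquad Y=g(X),\qquad Z=g^2(X).
\]
Then $W,X,Y$ are pairwise disjoint, and so are $X,Y,Z$. Let $\theta:[0,8N+4]\to X$ be a dyadic map. Choose contractions $\alpha$ of $X$, $\beta$ of $Y$, $\gamma$ of $W$ and $\delta$ of $Y$, whose slopes at their fixed points are those of $v_1$, $v_1^{-1}$, $v_2$ and $v_2^{-1}$, respectively, at their attracting points. We can arrange that
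\begin{equation}\label{E: speeds}
\alpha\theta(t)=\theta(t+1),\qquad \beta g\theta(t)=g\theta(t+2)\qquad(0\leq t\leq 8N),
\end{equation}
by completing these formulae with contractions of $[8N,8N+4]$ onto $[8N+1,8N+3]$ and $[8N+2,8N+3]$.

Write $X^*$ and $Y^*$ for the closures of the complements of $X$ and $Y$. Choose the image of $\gamma$ so that $g\gamma(W)$ and $\alpha(X)$ are disjoint, and lie in $X$ in the order in which $W$ and $X$ lie in $Y^*$. Then $g\gamma$ and $\alpha$ extend to a dyadic map $Y^*\to X$. In the same way, choose the image of $\delta$ so that $\delta g^{-1}$, defined on $Z$, and $\beta$, defined on $Y$, extend to a dyadic map $X^*\to Y$. The first of these extensions and the inverse of the second together form an element $u_0$ of $T$. With $f_0=g^{-1}u_0$, we have
\begin{align}
u_0(Y^*)&=X, & u_0|_X&=\alpha, & u_0^{-1}|_Y&=\beta,\label{E: u}\\
f_0(Y^*)&=W, & f_0|_W&=\gamma, & f_0^{-1}|_Y&=\delta.\label{E: f}
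\end{align}

By \eqref{E: f}, the only fixed points of $f_0$ are those of $\gamma$ and $\delta$. So $f_0$ is polar, with the same four slopes as $v_2$. Applying Lemma~\ref{L: sink} on both bump domains, we find $c\in T$ supported in $W$ such that $f=f_0c$ lies in $C_2$. Put $u=gf=u_0c$. As $c$ is trivial on $X\cup Y$, the equations \eqref{E: u} hold for $u$ too. So $u$ is polar, with the same four slopes as $v_1$, and we may assume that $v_1$ and $u$ have the same ends on both bump domains.

Let $D_+$ and $D_-$ be the positive and negative bump domains of $u$. By \eqref{E: speeds}, the restriction of $\theta$ to $[0,8N]$ extends to a chart $\theta_+$ of period $1$ for $u$ on $D_+$. Likewise, the restriction of $g\theta$ to $[0,8N]$ extends to a chart $\theta_-$ of period $2$ for $u$ on $D_-$. Write $\mu_+\in T(1)$ and $\mu_-\in T(2)$ for the values of $\mu$ in these charts.

We shall take $k=\theta c_1\cdots c_{2N}\theta^{-1}$, extended by the identity, where $c_i$ is supported in $[4i-4,4i]$. Then
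\[
[k,g]=\begin{cases}\theta_+c_1\cdots c_{2N}\theta_+^{-1}&\text{on }D_+;\\ \theta_-c_1^{-1}\cdots c_{2N}^{-1}\theta_-^{-1}&\text{on }D_-.\end{cases}
\]
Below, $s_i$ denotes a dyadic number with $4i-4\leq s_i<4i-2$. For $i\leq N$ use Lemma~\ref{L: factor}(a) to choose $c_i$, supported in an interval $[s_i,s_i+1]$, so that $\bar c_N\cdots\bar c_1=\mu_+(v_1,u)$ in $T(1)$. For $i>N$ let $c_i=[e_i,\sigma]^{-1}$, where $e_i$ is supported in an interval $[s_i,s_i+1]$ and is yet to be chosen.

For $i>N$ the map $c_i$ is the product of $e_i^{-1}$ and $\sigma e_i\sigma^{-1}$. These are supported in consecutive unit intervals, and they induce mutually inverse elements of $T(1)$. Lemma~\ref{L: insert} therefore gives
\[
\mu_+(u[k,g],u)=\mu_+(v_1,u),
\]
whatever the $e_i$ may be. On $D_-$ the same lemma gives
\[
\mu_-(u[k,g],u)=\xi\,[\bar e_{N+1},\sigma]\cdots[\bar e_{2N},\sigma],
\]
where the bars now refer to $T(2)$, and $\xi$ depends only on $c_1,\dots,c_N$. By Lemma~\ref{L: factor}(b) we can choose the $e_i$ to make this product equal to $\mu_-(v_1,u)$. Then $u[k,g]$ and $v_1$ have the same Mather invariants on both domains, so $u[k,g]\in C_1$. By \eqref{E: key}, $g\in C_1C_2^{-1}$.

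\subsection{Involutions}
The obstruction here is a short consequence of three published theorems. Suppose that the genus two surface group
\[
\langle x_1,y_1,x_2,y_2\mid[x_1,y_1][x_2,y_2]\rangle
\]
acts on $\R/\Z$, preserving orientation. If we lift the generators to $\R$ then the relator becomes a translation by an integer, which up to sign is the \emph{Euler number} of the action.
\begin{itemize}
\item The Euler number has absolute value at most $2$ (the Milnor--Wood inequality \cite{Wo}).
\item An action by $C^\infty$ diffeomorphisms with Euler number $\pm2$ is conjugate to the action of a cocompact Fuchsian group, so all its orbits are dense (Ghys \cite{Gh87,Gh93}).
\item The group $T$ has a faithful action on the circle, by orientation-preserving $C^\infty$ diffeomorphisms, with an invariant Cantor set (Ghys and Sergiescu \cite{GhSe}).
\end{itemize}

Let $x$ and $y$ be the standard generators of the fundamental group of a torus with one hole. The transitive permutation representation $x\mapsto(1\,2\,3\,4)$, $y\mapsto(1\,3)$ sends $[x,y]$ to $(1\,3)(2\,4)$. The corresponding cover has Euler characteristic $-4$ and two boundary circles, each of degree two, so it has genus two. Hence in the free group on $x$ and $y$ there is an equation
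\[
[x_1,y_1][x_2,y_2]=z_1z_2,
\]
in which $z_1$ and $z_2$ are conjugates of $[x,y]^2$.

Suppose now that $a,b\in T$ and that $[a,b]$ has order $2$. Let $T$ act as in the theorem of Ghys and Sergiescu, and send $x$ and $y$ to lifts of $a$ and $b$. An orientation-preserving involution has rotation number $\frac12$. So $[x,y]^2$, and with it $z_1$ and $z_2$, is sent to translation by an odd integer $m$. The images of $x_1,y_1,x_2,y_2$ therefore define a smooth action of the surface group with Euler number $\pm2m$. The Milnor--Wood inequality forces $|m|=1$, and then all orbits are dense. This contradicts the existence of an invariant Cantor set, and completes the proof of Proposition~\ref{P: T}.\qed

\section{Proof of Proposition~\ref{P: V}}\label{S: V}

Let $\Can=\{0,1\}^{\mathbb N}$. By a \emph{space} we mean a non-empty clopen subset of $Q\times\Can$, for some finite set $Q$. An \emph{isomorphism} of spaces is a homeomorphism that is locally of the form $(q,\alpha z)\mapsto(q',\beta z)$, where $\alpha$ and $\beta$ are finite binary strings. Any two spaces are isomorphic, since they can be cut into the same number of cylinders. The automorphism group $V(X)$ of a space $X$ is thus a copy of $V=V(\Can)$. To show that $g\in V$ is a value of $w$, it is enough to find an action of the free group by automorphisms of some space, together with an isomorphism that conjugates $g$ to the action of $w$.

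A \emph{section} for $u\in V(X)$ is a clopen set $B$ that meets every $u$-orbit. By compactness, finitely many of the sets $u^j(B)$ cover $X$. So the first return time $\tau:B\to\{1,2,\dots\}$ is finite and locally constant, and the first return map $R$ belongs to $V(B)$. Each point of $X$ is uniquely of the form $u^j(b)$ with $b\in B$ and $0\leq j<\tau(b)$. Hence $(B,\tau,R)$ determines $u$ up to conjugacy; this is Kakutani's tower construction. The next lemma says that $R$ can be altered at will.

\begin{lemma}\label{L: free}
Suppose that $w$ is not a proper power. There are a space $B$, a locally constant function $\tau:B\to\{1,2,\dots\}$ that takes the value $1$, and an element $R$ of $V(B)$, with the following property. For each $c\in V(B)$, the free group acts on a space containing $B$ in such a way that $B$ is a section for $w$, with return time $\tau\circ c$ and return map $Rc$.
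\end{lemma}

We postpone the proof of the lemma until we have used it.

\begin{proof}[Proof of Proposition~\ref{P: V}]
The element $00z\mapsto0z$, $01z\mapsto10z$, $1z\mapsto11z$ of $V$ has a unique repelling fixed point, at which it shortens prefixes by one symbol. An $n$th root would fix this point, and would shorten prefixes there by $1/n$ symbols. So a proper power is not surjective. Now suppose that $w$ is not a proper power, and let $g\in V$.

First let $g$ have finite order. A power of $g$ that fixes a point cannot change the length of prefixes there, so it fixes a neighbourhood of that point. Thus $\Can$ is a finite disjoint union of invariant clopen sets, on each of which $g$ generates a free action of some $\Z/n\Z$. We may treat these sets separately. Any two free actions of $\Z/n\Z$ on spaces are conjugate, because they have clopen fundamental domains. It therefore suffices to map the free group to a finite group $Q$ so that $w$ has order $n$, and then to act on $Q\times\Can$ by left multiplication.

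That such a group $Q$ exists is the known \emph{potency} of free groups. Indeed, the Magnus embedding into non-commuting integer power series sends $w$ to $1+P+\cdots$, where $P\neq0$ is homogeneous of some degree $d\geq1$ and the omitted terms have higher degree. Let $m$ be the greatest common divisor of the coefficients of $P$. Reducing modulo $mn$ and modulo terms of degree greater than $d$, we obtain a finite ring in which $w^j=1+jP$. In its group of units $w$ has order $n$.

Next let $g$ have infinite order. Take $B$, $\tau$ and $R$ from Lemma~\ref{L: free}, let $t_1,\dots,t_r$ be the values of $\tau$, and put $n=t_1+\dots+t_r$. Since $g^{n!}\neq1$, there is a non-empty clopen set $E$ such that $E,g(E),\dots,g^n(E)$ are disjoint. Form $B'$ by deleting from $\Can$ those sets $g^j(E)$, $0<j<n$, for which $j$ is not one of the partial sums $t_1+\dots+t_i$. Then $B'$ is a section for $g$; let $\tau'$ and $R'$ be its return time and return map. Because $1$ is among the $t_i$, the values of $\tau'$ are exactly $t_1,\dots,t_r$. Hence there is an isomorphism $\psi:B'\to B$ with $\tau\circ\psi=\tau'$. Define
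\[
\iota=R\psi(R')^{-1},\qquad c=\psi\iota^{-1}.
\]
Then $\tau\circ c\circ\iota=\tau'$ and $Rc\,\iota=\iota R'$. So $\iota$ carries $(B',\tau',R')$ to $(B,\tau\circ c,Rc)$, and $g$ is conjugate to the action of $w$ that Lemma~\ref{L: free} provides for this $c$.
\end{proof}

The difficulty in Lemma~\ref{L: free} is that altering a generator affects every occurrence of that generator in $w$. We build an action in which the effects of all occurrences but one cancel, much as in \eqref{E: three}.

\subsection{Junctions}
Applying an automorphism of the free group and discarding unused generators, we may assume that $w=s_{\ell-1}\cdots s_1s_0$ is cyclically reduced, that it involves every generator, and that the letter $s_0$ is a generator $x$. Subscripts are read modulo $\ell$.

Our graphs have directed edges labelled by generators, and an edge crossed backwards reads the inverse of its label. They are \emph{folded}, in the sense of Stallings: at each vertex there is at most one incoming and one outgoing edge with a given label. A \emph{$w$-path} is a path whose successive steps are assigned successive \emph{phases} in $\Z/\ell\Z$, so that a step of phase $j$ reads $s_j$. A $w$-path never backtracks, and one step with its phase determines all the others. A \emph{period} is a run of steps with phases $0,\dots,\ell-1$.

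The word $w$ is not a proper power, and no non-trivial element of a free group is conjugate to its inverse. So the $2\ell$ cyclic permutations of $w$ and $w^{-1}$ are distinct. This has the following consequence.
\begin{itemize}
\item[$(*)$] If two $w$-paths traverse a common path of length $\ell$, then they do so in the same direction and with the same phases.
\end{itemize}

For a generator $y$, put $J_y=\{j:s_j=y^{\pm1}\}$, and fix an edge $e$ labelled $y$ in the Cayley tree. For each $j\in J_y$ there is a bi-infinite $w$-path that crosses $e$ with phase $j$, and it crosses $e$ only once. By $(*)$, the $2|J_y|$ rays into which $e$ cuts these paths are eventually pairwise disjoint. Truncate the $j$th path to $2K+1$ periods, with $e$ crossed in the middle one, and call the result \emph{strand $j$}. The union of the strands is a finite tree, the \emph{$y$-junction}, and $e$ is its \emph{centre}. If $K$ is large then the first and last periods of each strand meet no other strand, and the strand begins and ends at vertices of degree one.

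We also need a \emph{looped $x$-junction}. Replace the Cayley tree by the Schreier graph of $\langle w\rangle$, which is a cycle reading $s_0,\dots,s_{\ell-1}$ with trees attached. The centre $e$ is the edge of the cycle that reads $s_0$, and strand $0$ is the cycle itself. For $j\in J_x\setminus\{0\}$, the bi-infinite $w$-path that crosses $e$ with phase $j$ follows the cycle for fewer than $\ell$ steps, by $(*)$, and once it has left the cycle it cannot return. So it is embedded, and crosses $e$ only once. The rays of these paths are again eventually disjoint, and we truncate them to strands as before. Fix one value of $K$ that is large enough for all the junctions.

To \emph{splice} one strand to another is to identify the last vertex of the first with the first vertex of the second. The graph remains folded, because $w$ is cyclically reduced, and the two strands join to form a $w$-path.

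\subsection{The action}
A \emph{block} is made from thirteen disjoint $x$-junctions $\Lambda_0,\dots,\Lambda_{12}$, as follows.
\begin{itemize}
\item For each $j\in J_x\setminus\{0\}$, splice the strands $j$ of all the $\Lambda_i$, in the order $0,1,\dots,12$ if $s_j=x$, and in the order $12,\dots,1,0$ if $s_j=x^{-1}$.
\item Splice the strands $0$ of $\Lambda_1,\dots,\Lambda_{12}$ in the order
\[
1,3,2,4,\quad5,7,6,8,\quad9,11,10,12.
\]
\end{itemize}
For each $j\in J_x$ this produces a $w$-path, which we call \emph{chain $j$}. Strand $0$ of $\Lambda_0$ has not been used; it is the \emph{main strand} of the block. A \emph{looped block} is defined in the same way, but with $\Lambda_0$ a looped junction.

Now take one further $y$-junction $\Theta_y$ for each generator $y$. At each of the two ends of each strand of each $\Theta_y$, splice on the main strand of a new unlooped block. Add one looped block and one isolated vertex. Call the resulting finite graph $\Gamma$, let $Q$ be its vertex set, and put $X=Q\times\Can$.

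We define the action of a generator $y$ on $X$. For each edge from $q$ to $q'$ labelled $y$, other than the centre of $\Theta_y$, set $y(q,z)=(q',z)$. Suppose that the centre of $\Theta_y$ runs from $o_y$ to $o_y'$. Let $P_y$ and $P_y'$ be the sets of vertices of $\Gamma$ with no outgoing, respectively no incoming, edge labelled $y$. Both contain the isolated vertex. Complete the definition of $y$ by choosing any isomorphisms
\[
P_y\times\Can\to\{o_y'\}\times\Can,\qquad\{o_y\}\times\Can\to P_y'\times\Can.
\]
Then $y\in V(X)$. An application of one of these two isomorphisms, or of its inverse, is a \emph{jump}. A \emph{trajectory} is a bi-infinite sequence $(z_j)$ in $X$ with $z_{j+1}=s_j(z_j)$. Between jumps it projects to a $w$-path in $\Gamma$, and its terms with $j\equiv0$ modulo $\ell$ form an orbit of $w$.

Let $I$ be the set of all blocks, including the looped one. For $i=0,\dots,12$, let $B_i$ be the part of $X$ that lies over the initial vertices of the centres of the junctions $\Lambda_i$. There is one such vertex in each block, so we can identify each $B_i$ with $I\times\Can$. Put $B=B_0$. An orbit of $w$ meets $B$ exactly when its trajectory crosses the centre of some $\Lambda_0$ with phase $0$. Call such a step a \emph{visit}. No chain contains a visit.

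\begin{proof}[Proof of Lemma~\ref{L: free}]
We show first that every trajectory makes a visit. Suppose that it jumps at a step of phase $j$, where $s_j=y^{\pm1}$. Consider the crossing of the centre of $\Theta_y$ by strand $j$. By construction, the jump either ends at the vertex where this crossing ends, or begins at the vertex where this crossing begins. Accordingly, the future or the past of the trajectory follows strand $j$ of $\Theta_y$, and then the main strand spliced to it. So there is a visit.

A trajectory without jumps projects to a bi-infinite $w$-path that avoids the centres of the $\Theta_y$. Suppose that this path passes through a vertex at which two strands were spliced. As it does not backtrack, it traverses the adjacent periods of those strands. By $(*)$ it then follows the whole sequence of spliced strands. This is impossible, since a chain ends at a vertex of degree one, and a strand of $\Theta_y$ crosses the centre. Hence the path stays in a single junction. This junction cannot be a finite tree, so the path runs round the cycle of the looped junction. By $(*)$ it follows strand $0$, and again there is a visit.

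Thus $B$ is a section for $w$. Let $\tau$ and $R$ be its return time and return map. On the part of $B$ that lies over the looped block we have $\tau=1$.

Now let $c\in V(B)=V(I\times\Can)$. Each element of $V$ is a product of three commutators \cite[Theorem 1.2]{GaGi}. So, with $c_0=c$, there are $c_1,\dots,c_{12}$ in $V(I\times\Can)$ such that
\begin{equation}\label{E: cancel}
c_{12}\cdots c_1c_0=1,\qquad c_{i+2}=c_i^{-1}\quad(i=1,2,5,6,9,10).
\end{equation}
Let $\kappa\in V(X)$ act as $c_i$ on $B_i$, for each $i$, and trivially elsewhere. Define a new action by replacing $x$ with $x\kappa$. The only steps affected are those that cross the centre of some $\Lambda_i$. At such a step the coordinate in $I\times\Can$ changes by $c_i$ if the crossing is forwards, and by $c_i^{-1}$ if it is backwards.

Suppose that an affected step has phase $j$ and is not a visit. Then it is a step of chain $j$. The chains $j$ of the various blocks have the same length, and they cross corresponding centres at the same times. Hence the new trajectory runs along these parallel chains from beginning to end, perhaps changing block at the centres. The total change in its $I\times\Can$ coordinate is $c_{12}\cdots c_0$ if $j\neq0$ and $s_j=x$, it is $c_0^{-1}\cdots c_{12}^{-1}$ if $s_j=x^{-1}$, and it is
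\[
(c_{12}c_{10})(c_{11}c_9)(c_8c_6)(c_7c_5)(c_4c_2)(c_3c_1)
\]
if $j=0$. By \eqref{E: cancel}, all three products are trivial. So a passage along a chain has the same duration and the same end-points in the new action as in the old, and in neither action does it include a visit.

A new trajectory with no visit could therefore be turned into an old trajectory with no visit, by changing it inside these passages. There is no such old trajectory, so $B$ is still a section. Finally, the first step of the new trajectory from $b\in B$ ends at the same point as the first step of the old trajectory from $c(b)$. After that the two agree, except inside passages along chains, until they next reach $B$ at the start of a period. The new return time is therefore $\tau(c(b))$, and the new point of return is $R(c(b))$.
\end{proof}

\section{Words in $F'$}\label{S: words}

Proposition~\ref{P: T} shows that Proposition~\ref{P: V} fails for $T$. It also fails for $F'$, but two values of a word are always enough there.

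\begin{theorem}
Let $w$ be a non-trivial word, and let $y$ be a variable that does not occur in $w$.
\begin{enumerate}
\item[(a)] Each element of $F'$ has the form $h_1h_2^{-1}$, where $h_1$ and $h_2$ are values of $w$ in $F'$.
\item[(b)] The words $[w,y]$ and $x^my^n$, for $mn\neq0$, are surjective on $F'$.
\item[(c)] The word $x^2yx^2y^{-1}$, which is not a proper power, is not surjective on $F'$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $F$ satisfies no law \cite{BrSq85}, and it embeds in $F'$. So $w$ has a non-trivial value in $F'$. Applying Proposition~\ref{P: F} to the class of this value gives (a), and also the surjectivity of $[w,y]$. For $x^my^n$, apply the proposition to the class of $a^{mn}$, where $1\neq a\in F'$.

For $f\neq1$ in $F'$, let $2^{\nu(f)}$ be the initial slope of $f$ in its first bump domain. The non-zero integer $\nu(f)$ is invariant under conjugation. Let $a,b\in F'$ with $a\neq1$. Then $\nu(a^2\cdot ba^2b^{-1})$ equals $4\nu(a)$ if the first bump domains of $a$ and $bab^{-1}$ begin at the same point, and equals $2\nu(a)$ otherwise. So no element $f$ with $\nu(f)=1$ is a value of the word in (c).
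\end{proof}

\end{document}
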